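\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{remark}{\sc Remark}
\def\div{\operatorname{div}}
\def\p{\partial}
\def\hh{\mathfrak h}
\def\nn{\mathbf n}
\def\bD{\bar D}

\title[No splash for compressible vortex sheets]{No splash singularities for compressible vortex sheets with H\"older continuous density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a layer of compressible gas keeps a smooth fluid interface from touching itself. The interface and one phase are assumed to remain smooth. The other phase is an irrotational barotropic gas whose density stays positive on the interface. In the plane, self-intersection is impossible if the gas density is bounded in $C^\alpha$ for some $\alpha>0$, and uniform continuity suffices when the interface and the pressure are analytic. In higher dimensions the same holds for $\alpha>1/4$. No bound on the gas velocity is assumed, and the gas may form a shock at the moment of contact. The proof is by contradiction. We compare the gas with its Taylor expansion at one side of the closing gap, and show that the acoustic energy left over is too small to empty the gap.
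\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Splash singularities and the gas cushion}
A fluid interface forms a \emph{splash} if two of its parts meet in finite time while each part stays smooth. Castro, C\'ordoba, Fefferman, Gancedo, \& G\'omez-Serrano \cite{CCFGG} showed that this happens to water bounded by vacuum. Fefferman, Ionescu, \& Lie \cite{FIL} and Coutand \& Shkoller \cite{CS16} showed that it cannot happen in the plane if the vacuum is replaced by an incompressible irrotational fluid.

The fluid trapped under a breaking wave is air, so it is natural to ask whether a \emph{compressible} cushion also prevents a splash. The proofs in \cite{FIL,CS16} pass from the interface to the interior through the Birkhoff--Rott integral or the maximum principle, and a gas has neither. Its potential solves a quasilinear wave equation, for which the sides of the gap are timelike. The gas can carry sound waves that are hardly visible on the interface, and these waves transport mass and can steepen into shocks. We prove that a splash is nevertheless impossible, under a continuity assumption on the density that allows for shock formation.

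\subsection{The two-phase compressible Euler equations}
Let $d\ge2$, and let a compact hypersurface $\Gamma(t)\subset\mathbb R^d$ separate two moving open sets $\Omega^+(t)$ and $\Omega^-(t)$. The set $\Omega^-(t)$ contains a gas with density $\rho$ and velocity $u$. The set $\Omega^+(t)$ contains a second fluid with velocity $u^+$ and pressure $p^+$. We consider
\begin{subequations}\label{euler}
\begin{alignat}{2}
\rho_t+\div(\rho u)=0,\qquad \operatorname{curl}u&=0&&\qquad\text{in }\Omega^-(t),\\
\rho(u_t+u\cdot\nabla u)+\nabla p(\rho)&=-\rho g\,\mathrm e_d&&\qquad\text{in }\Omega^-(t),\\
u\cdot\nu=u^+\cdot\nu&=\mathcal V&&\qquad\text{on }\Gamma(t),\label{kin}\\
p^+-p(\rho)&=\sigma H&&\qquad\text{on }\Gamma(t).\label{jump}
\end{alignat}
\end{subequations}
Here $\nu$, $\mathcal V$ and $H$ are the unit normal, normal speed and mean curvature of $\Gamma(t)$. The constants $g\ge0$ and $\sigma\ge0$ are gravity and surface tension. The pressure law is any $p\in C^\infty(0,\infty)$ with $p'>0$. The equations in $\Omega^+(t)$ are never used, so that fluid may be a liquid or a second gas, with or without vorticity.

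\subsection{Outline of the paper}
We state the theorem in Section \ref{s:main}. In Section \ref{s:gap} we assume that it fails and isolate a gap of gas, of thickness $h$, between two smooth walls. In Section \ref{s:wall} we bound the rate at which the gas velocity on the walls can blow up. In Section \ref{s:comp} we extend the flow on the lower wall to a comparison flow in the gap. The rate $R$ at which this flow crosses the upper wall governs the evolution of $h$.

Section \ref{s:bounds} contains the two main estimates. The first bounds $R$ by the \emph{energy} of the difference between the gas and the comparison flow, a quadratic quantity. The second is a Morawetz estimate in the plane: the energy in the wide part of the gap is controlled by the energy in its neck. We may therefore average $R$ over a region much wider than the neck, which is why every H\"older exponent is admissible. In Section \ref{s:proof} we show that a planar contact must be of infinite order in time, and then that it cannot be.

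\subsection{A brief history of prior results}
\subsubsection{Compressible interfaces}
Local existence for compressible vortex sheets was proved by Coulombel \& Secchi \cite{CoSe} for supersonic planar sheets, and by Stevens \cite{St} with surface tension. The role of compressible air in drop impact was studied by Xu, Zhang, \& Nagel \cite{XZN} and by Mandre, Mani, \& Brenner \cite{MMB}.

\subsubsection{Splash singularities}
After \cite{CCFGG}, Coutand \& Shkoller \cite{CS14} constructed splashes for the one-phase Euler equations in three dimensions. C\'ordoba, Enciso, \& Hernandez \cite{CEH} constructed plasma--vacuum splashes at which the trapped magnetic field vanishes to infinite order. The no-splash theorems of \cite{FIL,CS16} were extended by Bulut \cite{Bu} to the case of one viscous phase, and by Hao \cite{Hao} to one viscous conducting phase. These four theorems concern planar flows in which both phases are incompressible. We know of no earlier one for a compressible trapped phase.

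\subsubsection{Earlier ideas used here}
The reduction to a gap filled by the irregular phase, and the bound on its velocity at the interface, follow \cite{FIL}. The Riccati equation along the Lagrangian flow of that phase, with blow-up rate $(T-t)^{-1}$, appears in \cite{CS16}; we use a matrix version. We also use the relative energy of Dafermos \cite{Da} and DiPerna \cite{Di}, and a variant of the dilation multiplier of Morawetz \cite{Mo}.

\section{The main result}\label{s:main}
We make the following assumptions on a solution defined for $0\le t<T$.
\begin{enumerate}
\item[(H1)] There are a compact manifold $\Sigma$ without boundary, possibly disconnected, and $Z\in C^\infty([0,T]\times\Sigma;\mathbb R^d)$ such that $Z(t,\cdot)$ is an immersion for $t\le T$, and an embedding onto $\Gamma(t)$ for $t<T$.
\item[(H2)] The velocity $u^+$ is $C^1$ up to the boundary, $u^+$ and $\nabla u^+$ are bounded, and $p^+\circ Z$ extends smoothly to $[0,T]\times\Sigma$.
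\item[(H3)] For $t<T$, $(\rho,u)$ is smooth up to the boundary and $\rho>0$. The values of $\rho$ on the interface stay in a compact subset of $(0,\infty)$.
\end{enumerate}
Let $\omega$ be concave and nondecreasing, with $\omega(0+)=0$. We say that $\rho$ has \emph{modulus} $\omega$ if
\[
|\rho(t,Y)-\rho(t,Y')|\le\omega(|Y-Y'|)
\]
whenever $t<T$ and the segment $[Y,Y']$ lies in $\overline{\Omega^-(t)}$.

\begin{theorem}[No splash through a gas]\label{main}
Let a solution of \eqref{euler} satisfy {\rm(H1)--(H3)}, and let $\rho$ have modulus $\omega$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $d=2$ and $\omega(s)=Cs^\alpha$ for some $\alpha>0$;
\item[(ii)] $d=2$, $\omega$ is arbitrary, the pressure law is real-analytic, and $Z$ and $p^+\circ Z$ are real-analytic on $[0,T]\times\Sigma$;
\item[(iii)] $d\ge3$ and $\omega(s)=Cs^\alpha$ for some $\alpha>1/4$.
\end{enumerate}
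Then $Z(T,\cdot)$ is an embedding.
\end{theorem}

\begin{remark}
The shape of the contact set and the number of sheets that meet are arbitrary, so splat singularities are excluded as well. Only a neighborhood of $\Gamma(t)$ is used, so the fluids may fill a container or a periodic box.
\end{remark}

\begin{remark}
If $\nabla u$ were bounded, the conclusion would follow from Gronwall's inequality. Here $\nabla u$ and $\nabla\rho$ may blow up at time $T$. At a stable first shock the density is $C^{1/3}$ \cite{BSV}, which is covered in every dimension. Case (i) also covers the regularity $C^{1/(2n+1)}$ of the degenerate shocks found in \cite{NSV}. The assumption on $\omega$ takes the place of the constant density in \cite{FIL,CS16}.
\end{remark}

\begin{remark}
The theorem does not treat a rotational gas, or a density that loses uniform continuity at the contact point. We do not know whether the exponent $1/4$ in (iii) is sharp.
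\end{remark}

\section{Reduction to a thin gap}\label{s:gap}
From now on we assume (H1)--(H3), that $\rho$ has modulus $\omega$, and that $Z(T,\cdot)$ is not injective. Passing to a freely falling frame, we set $g=0$. We write
\[
\tau=T-t,\qquad \ell=\tau^{3/2}.
\]
The symbol $\nabla$ denotes spatial derivatives, while $\p$ includes the time derivative. Constants $C,c>0$ may depend on the solution, but not on $t$ or on the scales chosen below.

Define the enthalpy $q$ by $dq=p'(\rho)\,d\rho/\rho$. Write $\rho=\varrho(q)$ and $P(q)=p(\varrho(q))$, so that $P'=\varrho$ and $\varrho'>0$. By \eqref{jump} and (H1)--(H3), the functions $\rho\circ Z$ and $q\circ Z$ extend smoothly to $[0,T]\times\Sigma$.

\begin{lemma}\label{l:gap}
There are Euclidean coordinates $(x,z)\in\mathbb R^{d-1}\times\mathbb R$ and two sheets $z=b_0(t,x)$, $z=b_1(t,x)$ of $\Gamma(t)$, smooth on a set $[t_1,T]\times\{|x|\le r_0\}$, with the following properties. The function $h=b_1-b_0$ is positive for $t<T$, $h(T,0)=0$, and the gap $\{b_0<z<b_1\}$ lies in $\Omega^-(t)$.
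\end{lemma}
\begin{proof}
Put the origin at a multiple point of $Z(T,\cdot)$. Finitely many sheets pass through it. They are mutually tangent, because a transversal intersection would persist for $t<T$. Near the origin and for $t$ near $T$, the interface is therefore a finite union of smooth graphs, strictly ordered for $t<T$. Let $b_0<b_1$ be adjacent graphs. The gap is connected, so it lies in one phase.

Suppose that this phase is $\Omega^+$. Let $U^+(t,x)$ be the horizontal part of $u^+$ on $z=b_0$; it is bounded and Lipschitz in $x$. Subtracting the conditions \eqref{kin} on the two sheets gives $|h_t+U^+\cdot\nabla h|\le Ch$. Gronwall's inequality along the integral curve of $U^+$ ending at $(T,0)$ gives $h(T,0)>0$, which is false.
\end{proof}

We call the two sheets the lower and upper \emph{walls}. The gap is simply connected, so $u=\nabla\phi$ there, with
\begin{equation}\label{pot}
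\phi_t+\tfrac12|\nabla\phi|^2+q=0,\qquad \rho_t+\div(\rho\nabla\phi)=0 .
\end{equation}
We write $\iint$ for integrals in $(t,x)$ and $\iiint$ for integrals over the space-time gap.

We shall use two consequences of Taylor's formula, the second due to Glaeser \cite{Gl}. If $F\ge0$ and $|D^2F|\le C$ on a ball of radius $\lambda$, and $F$ has the value $F_0$ at the center, then
\begin{equation}\label{gl}
F\le2F_0+C\lambda^2\ \text{ on the ball},\qquad |DF|\le C\big(\sqrt{F_0}+F_0/\lambda\big)\ \text{ at the center}.
\end{equation}

\section{Evolution equations on the walls and the rate of blow-up}\label{s:wall}

\begin{lemma}\label{l:bdd}
The gas velocity is bounded on $\Gamma(t)$, uniformly for $t<T$.
\end{lemma}
\begin{proof}
Let $Z(t,\beta(t))$ be a gas particle on the interface. The vector $V=u-Z_t=Z_\beta\dot\beta$ is tangent to $\Gamma(t)$, and $|\dot\beta|\le C|V|$. Since $\dot V=-\nabla q-Z_{tt}-Z_{t\beta}\dot\beta$ and $V\cdot\nabla q=\dot\beta\cdot\p_\beta(q\circ Z)$, we have $\frac d{dt}|V|^2\le C(1+|V|^2)$.
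\end{proof}

We work on the lower wall; the same statements hold on the upper wall. Let $\Phi(t,x)=\phi(t,x,b_0)$, let $U(t,x)$ be the horizontal part of $u$ on the wall, and let $\gamma=I+\nabla b_0\otimes\nabla b_0$. By \eqref{kin} and \eqref{pot},
\begin{equation}\label{HJ}
\nabla\Phi=\gamma U+\p_tb_0\nabla b_0,\qquad \Phi_t+\mathcal H(t,x,\nabla\Phi)=0,
\end{equation}
where
\[
\mathcal H(t,x,\xi)=\tfrac12(\xi-\p_tb_0\nabla b_0)\cdot\gamma^{-1}(\xi-\p_tb_0\nabla b_0)-\tfrac12(\p_tb_0)^2+q(t,x,b_0).
\]
The Hamiltonian is smooth up to $t=T$, and $U=\mathcal H_\xi(t,x,\nabla\Phi)$.

By Lemma \ref{l:bdd}, $U$ and $\p\Phi$ are bounded. Increase $t_1$ so that $(T-t_1)\sup|U|<r_0/8$. For $|a|\le3r_0/4$, let $X(t,a)$ be the flow of $U$ with $X(t_1,a)=a$, and let $\Xi=\nabla\Phi(t,X)$. These trajectories cover $\{|x|\le r_0/2\}$. The pair $(X,\Xi)$ is a bounded solution of Hamilton's equations, so it is \emph{smooth in $(t,a)$ up to $t=T$}. Gronwall's inequality, applied backward in time, gives
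\begin{equation}\label{bilip}
|X(t,a)-X(t,a')|+|\Xi(t,a)-\Xi(t,a')|\ge c|a-a'| .
\end{equation}
By compactness there is a label $a_*$ with $X(T,a_*)=0$. We set
\[
X_*(t)=X(t,a_*),\qquad \hh(t)=h(t,X_*(t)).
\]
The function $\hh$ is smooth on $[t_1,T]$, positive for $t<T$, and zero at $T$.

\begin{lemma}\label{l:rate}
For $|x|\le r_0/4$ and small $\tau$,
\begin{equation}\label{rate}
\div U\le C,\qquad |\p^k\p\Phi|\le C_k\tau^{1/2}\ell^{-k}\quad(k\ge1).
\end{equation}
In particular, $|\p U|\le C/\tau$.
\end{lemma}
\begin{proof}
\emph{Step 1. The Riccati equation.} The matrix $M=\nabla^2\Phi(t,X(t,a))$ solves
\[
\dot M=-M\gamma^{-1}M-\mathcal H_{x\xi}M-M\mathcal H_{\xi x}-\mathcal H_{xx}.
\]
Its largest and smallest eigenvalues therefore satisfy $\dot\mu\le-c\mu^2+C$ almost everywhere. The largest is bounded above. If the smallest were below $-C'/\tau$ with $C'$ large, it would reach $-\infty$ before time $T$. Thus $-C/\tau\le\nabla^2\Phi\le C$ for $|x|\le r_0/2$, and $\div U=\operatorname{tr}(\gamma^{-1}\nabla^2\Phi)+O(1)\le C$.

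\emph{Step 2. A regular change of variables.} Fix $t$, and choose a constant $A$ with $A-\nabla^2\Phi\ge1$. The map $x\mapsto\eta=Ax-\nabla\Phi$ expands distances. Its inverse $x=S(\eta)$ is thus defined on a ball of fixed radius about the image $\eta_0$ of any point $|x_0|\le r_0/4$. The matrix $DS$ is symmetric, and $c\tau\le DS\le1$.

In terms of the label, $\eta=AX-\Xi$. For any vector $\zeta$ we have $|X_a\zeta|\le|\eta_a\zeta|$, and hence $|\Xi_a\zeta|\le(A+1)|\eta_a\zeta|$. By \eqref{bilip}, the inverse of $\eta_a$ is bounded. All derivatives of $S$ are therefore bounded uniformly in $t$. Put $S_0=DS(\eta_0)$. Applying \eqref{gl} to $\zeta\cdot DS\,\zeta/|\zeta|^2$, and using the symmetry of $DS$, we obtain
\begin{equation}\label{D2S}
|D^2S(\eta_0)(\zeta,\zeta)|\le C|\zeta|\,(\zeta\cdot S_0\zeta)^{1/2}.
\end{equation}

\emph{Step 3. Rescaling.} Let $F(\theta)=\ell^{-1}\big(S(\eta_0+\ell S_0^{-1}\theta)-x_0\big)$. Then $DF(0)=I$. By \eqref{D2S}, $|D^2F(0)|\le C\ell\tau^{-3/2}=C$. Since $|\ell S_0^{-1}|\le C\tau^{1/2}$, we also have $|D^kF(0)|\le C_k\ell^{-1}\tau^{k/2}\le C_k$ for $k\ge3$. So $F^{-1}$ has bounded derivatives at $0$. The formula
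\[
\eta=\eta_0+\ell S_0^{-1}F^{-1}\big((x-x_0)/\ell\big)
\]
now gives $|\nabla^k\nabla\Phi|\le C_k\tau^{1/2}\ell^{-k}$ at $x_0$. Time derivatives are obtained from \eqref{HJ}, by induction on their number.
\end{proof}

\section{The geometry of the gap and the comparison flow}\label{s:comp}

\subsection{The contact is glancing}
Let $\rho_*>0$ be the density on the lower wall at $(T,0)$. Because $\rho$ has modulus $\omega$, we have $\rho\to\rho_*$ uniformly across the gap as $(t,x)\to(T,0)$.

\begin{lemma}\label{l:glance}
We have $\p h(T,0)=0$.
\end{lemma}
\begin{proof}
Since $h\ge0$, we have $\nabla h(T,0)=0$ and $h_t(T,0)\le0$. Suppose that $h_t(T,0)=-\kappa<0$. Fix a nonzero function $\chi^*\ge0$ in $C_c^\infty((1,2)\times\{|x|<1\})$ and a large number $A$. Let
\[
\chi=\chi^*\big(\tau/\tau_0,\,x/(A\tau_0)\big),\qquad m=\tau_0^2(A\tau_0)^{d-1}.
\]
On the support of $\chi$ we have $h=\kappa\tau+o(\tau_0)$ as $\tau_0\to0$. We take $\tau_0$ small depending on $A$, so that the constants below do not depend on $A$. Conservation of mass gives
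\[
\frac{cm}{\tau_0}\le\iiint\rho\,(\chi^2)_t=-2\iiint\rho\chi\,u\cdot\nabla\chi\le\frac C{A\tau_0}\iiint\chi|u| .
\]

On the other hand, $\frac12|u|^2=-(\phi-\Phi)_t+O(1)$ by \eqref{pot}. The function $\phi-\Phi$ vanishes on the lower wall and is bounded by $\int|u|\,dz$. Multiplying by $\chi^2$ and integrating by parts in $t$, we find
\[
\iiint\chi^2|u|^2\le Cm+C\iiint\chi|u| .
\]
By the Cauchy--Schwarz inequality, $\iiint\chi|u|\le Cm$. Thus $A\le C$, a contradiction.
\end{proof}

All the sets used below lie within distance $\tau/2$ of a point $(t,x)$ with $|x-X_*(t)|\le\tau$. Hence they lie in the cone
\[
\mathcal C=\{(t,x):\ |x|\le10(1+\sup|U|)\tau,\ \ 0<\tau\le\tau_1\},
\]
where $\tau_1$ is as small as we wish. By Lemma \ref{l:glance} and \eqref{gl},
\begin{equation}\label{cone}
h\le C\tau^2\le\ell,\qquad|\p h|\le C\sqrt h\qquad\text{in }\mathcal C .
\end{equation}

\subsection{The comparison flow}
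Fix an integer $K\ge2$. From here on, $\tau_1$ and the constants may depend on $K$. Let $s=z-b_0$, and let $\psi$ be the Taylor polynomial of $\phi$ in $s$, at $s=0$, of degree $K+1$. Define
\begin{gather*}
\bar u=\nabla\psi,\qquad \bar q=-\psi_t-\tfrac12|\bar u|^2,\qquad \bar\rho=\varrho(\bar q),\\
\bD=\p_t+\bar u\cdot\nabla,\qquad r=\bar\rho_t+\div(\bar\rho\bar u).
\end{gather*}

\begin{lemma}\label{l:psi}
For $(t,x)\in\mathcal C$ and $0\le s\le\ell$, the density $\bar\rho$ is well defined and tends to $\rho_*$ as $\tau\to0$. Moreover,
\begin{equation}\label{psi}
|\p\psi|\le C,\qquad|\p^k\p\psi|\le C_k\tau^{1/2}\ell^{-k}\ \ (k\ge1),\qquad|r|\le C\tau^{-1}(s/\ell)^K .
\end{equation}
If $\nabla\Phi$ is smooth up to $t=T$ near $(T,0)$, then so is $\p\psi$.
\end{lemma}
\begin{proof}
By \eqref{pot}, $\rho\Delta\phi=\varrho'(q)(\phi_{tt}+2u\cdot\nabla\phi_t+u\cdot\nabla^2\phi\,u)$. In the variables $(t,x,s)$ the coefficient of $\phi_{ss}$ is
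\[
\rho|\nabla s|^2-\varrho'(q)(s_t+u\cdot\nabla s)^2 .
\]
On the lower wall this equals $\rho|\nabla s|^2\ge c$. Near that wall, the gradient $W$ of $\phi$ in these variables therefore solves a system
\[
W_s=\sum_jA_j(t,x,W)\,\p_jW+B(t,x,W),
\]
where $j$ runs over the $t$ and $x$ directions. The coefficients are smooth near the closure of the set of wall values. On the wall, $W$ is a smooth function of $(t,x,\nabla\Phi)$.

Differentiate the system repeatedly. On the wall, each derivative of $W$ of order $k\ge1$ is then a polynomial in derivatives of $\nabla\Phi$. Its monomials have total order at most $k$, and its coefficients are smooth in $(t,x,\nabla\Phi)$. By \eqref{rate}, it is $O(\tau^{1/2}\ell^{-k})$. The components of the gradient of $\psi$ are Taylor polynomials of the components of $W$. This proves the bounds on $\psi$ and the last assertion.

In particular, $\bar q$ differs from its wall value by at most $Cs/\tau\le C\tau^{1/2}$, which proves the assertion about $\bar\rho$. Finally, $r$ vanishes to order $K$ at $s=0$, and $|\p_s^Kr|\le C\tau^{-1}\ell^{-K}$.
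\end{proof}

\subsection{The equations for the difference}
Over $\mathcal C$, set
\begin{gather*}
\varphi=\phi-\psi,\qquad v=\nabla\varphi,\qquad\tilde\rho=\rho-\bar\rho,\qquad\tilde q=q-\bar q,\\
e=|v|^2+\tilde\rho^2,\qquad E(t,x)=\int_{b_0}^{b_1}e\,dz .
\end{gather*}
The functions $\varphi$, $v$ and $\tilde\rho$ vanish on the lower wall. The functions $\tilde\rho$ and $\tilde q$ have the same sign and comparable size. With $\epsilon(h)=\omega(h)+\sqrt h$, we have
\begin{equation}\label{small}
|\tilde\rho|\le\omega(h)+Ch/\tau\le C\epsilon(h),\qquad|\varphi|\le\int_{b_0}^{b_1}|v|\,dz\le\sqrt{hE}.
\end{equation}

Let $\nn=(-\nabla b_1,1)$, and define two functions of $(t,x)$ by
\[
f=\varphi\big|_{z=b_1},\qquad R=\bar\rho\,(\p_tb_1-\bar u\cdot\nn)\big|_{z=b_1}=\bar\rho\,v\cdot\nn\big|_{z=b_1}.
\]
By \eqref{psi}, and by Lemma \ref{l:rate} for the upper wall,
\begin{equation}\label{Rsmooth}
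|\p^kR|+|\p^k\p f|\le C_k\ell^{-k}\qquad(k\ge0).
\end{equation}

Subtracting the equations for $\psi$ from \eqref{pot} gives
\begin{equation}\label{B}
\bD\varphi+\tfrac12|v|^2+\tilde q=0
\end{equation}
and $\tilde\rho_t+\div(\tilde\rho\bar u+\rho v)=-r$. The outward flux in the latter equation is $0$ on the lower wall and $R$ on the upper wall. Hence, for smooth $w$ with compact support in $(t,x)$,
\begin{equation}\label{W}
\iiint\big(\tilde\rho\,\bD w+\rho\,v\cdot\nabla w\big)=\iint R\,w\big|_{z=b_1}+\iiint rw .
\end{equation}
By \eqref{B}, we also have
\begin{equation}\label{L}
\tilde\rho\,\bD\varphi+\rho|v|^2=\tfrac12(\rho+\bar\rho)|v|^2-\tilde\rho\tilde q .
\end{equation}

\begin{lemma}[Evolution equation for the gap]\label{l:R}
In $\mathcal C$, with $\bar\rho$ evaluated on the upper wall,
\begin{equation}\label{Rform}
R=\bar\rho\,\big(h_t+\div(hU)\big)+O(\tau^{-1/2}h),\qquad|R|\le C\sqrt h .
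\end{equation}
Consequently,
\begin{equation}\label{ode}
\dot\hh(t)\ge-C\tau^{-1/2}\hh(t)-C|R(t,X_*(t))| .
\end{equation}
\end{lemma}
\begin{proof}
We have $R=\bar\rho\,\bD(h-s)$ at $s=h$. By \eqref{cone} and \eqref{psi}, $\bD h=h_t+U\cdot\nabla h+O(h)$. On the lower wall, $\bD s=0$, and the chain rule gives $\p_z\bD s=\div u-\div U$. There, $\div u=-(\p_t+U\cdot\nabla)\log\rho(t,x,b_0)$ is bounded. Finally, $|\p_z^2\bD s|\le C\tau^{-5/2}$ and $h\le C\tau^2$. Taylor's formula gives the first part of \eqref{Rform}. The other assertions follow from \eqref{cone} and \eqref{rate}.
\end{proof}

\section{Bounds for the gas in the gap}\label{s:bounds}
In this section $B_\lambda$ denotes a ball of radius $\lambda$ in the $d$ variables $(t,x)$.

\subsection{The density controls the energy}
\begin{lemma}\label{l:energy}
If $B_{3\lambda}\subset\mathcal C$ and $h\le\delta\le\lambda$ on $B_{3\lambda}$, then
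\begin{equation}\label{energy}
\lambda^{-d}\iint_{B_\lambda}E\le C\delta\Big(\epsilon(\delta)^2+\frac{\delta^2}{\lambda^2}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi(t,x)$ be a cut-off equal to $1$ on $B_{2\lambda}$ and supported in $B_{3\lambda}$. Multiply \eqref{B} by $\chi^2$ and integrate the first term by parts. Since $h|\p\chi|+h|\div\bar u|+|R|\le C$, the bounds \eqref{small} give
\[
\iiint\chi^2|v|^2\le C\delta\lambda^d+C\iiint\chi|v| .
\]
Hence the integral of $|v|^2$ over the gap above $B_{2\lambda}$ is at most $C\delta\lambda^d$.

Now let $\chi$ equal $1$ on $B_\lambda$ and be supported in $B_{2\lambda}$. Take $w=\chi^2\varphi$ in \eqref{W}. By \eqref{L}, \eqref{small} and Young's inequality,
\[
\iiint\chi^2|v|^2\le C\iiint\Big(\chi^2\big(\tilde\rho^2+R^2+h^2r^2\big)+h^2|\p\chi|^2|v|^2\Big).
\]
Here $\tilde\rho^2+R^2+h^2r^2\le C\epsilon(\delta)^2$, and the last term is controlled by the first part of the proof.
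\end{proof}

\subsection{The energy controls the flux}
Although $R$ is linear in $v$, its averages are quadratically small.

\begin{lemma}\label{l:flux}
Let $B\subset\mathcal C$ be compact, with $h\le\lambda\le\ell$ on $B$. Let $\chi_0,\chi_1$ be smooth functions of $(t,x)$ supported in $B$. Suppose that $|\chi_0|\le\Lambda$ and $|\p^k\p\chi_0|+|\p^k\chi_1|\le\Lambda\lambda^{-k}$ for $0\le k\le K+2$. Then
\begin{equation}\label{flux}
\Big|\iint(\chi_0R-\chi_1f)\Big|\le C\Lambda\iint_B\big(E+(h/\lambda)^K\big).
\end{equation}
\end{lemma}
\begin{proof}
Consider the symmetric bilinear form
\[
G(\p w,\p w')=\bar\rho\,\nabla w\cdot\nabla w'-\varrho'(\bar q)\,\bD w\,\bD w',
\]
and the wave operator $\mathcal Lw=\p_i(G^{ij}\p_jw)$. By \eqref{B}, $\tilde\rho=-\varrho'(\bar q)\bD\varphi+O(e)$. The integrand on the left of \eqref{W} is therefore $G(\p\varphi,\p w)+O(e|\p w|)$. Put $s_1=z-b_1$. Integration by parts gives
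\begin{equation}\label{dual}
\iint\big(Rw-f\,G(\p s_1,\p w)\big)\big|_{s_1=0}=\iiint\big(O(e|\p w|)-\varphi\,\mathcal Lw-rw\big).
\end{equation}

On the upper wall, $G(\p s_1,\p s_1)=\bar\rho|\nn|^2-\varrho'(\bar q)(R/\bar\rho)^2\ge c$. We can thus determine the coefficients of $w=\sum_{j=0}^{K+1}w_j(t,x)s_1^j$ successively from the conditions
\[
w=\chi_0,\qquad G(\p s_1,\p w)=\chi_1,\qquad\p_z^j\mathcal Lw=0\ \ (0\le j<K)\qquad\text{on }s_1=0 .
\]
For $j\ge1$, $w_j$ is a linear differential expression of order $j-1$ in $(\p\chi_0,\chi_1)$, so it is supported in $B$. Each derivative of $G$ costs at most $C\lambda^{-1}$, by \eqref{psi}. Hence $|\p^kw_j|\le C\Lambda\lambda^{1-j-k}$ for $j\ge1$ and $j+k\le K+3$. In the gap, therefore,
\[
|w|+|\p w|\le C\Lambda,\qquad|\mathcal Lw|\le C\Lambda\lambda^{-1}(h/\lambda)^K .
\]
By \eqref{small} and \eqref{psi}, the right side of \eqref{dual} is bounded as claimed.
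\end{proof}

\begin{corollary}
If $B_\lambda\subset\mathcal C$ and $h\le\lambda\le\ell$ on $B_\lambda$, then at the center of $B_\lambda$,
\begin{equation}\label{point}
|R|+|\p f|\le\frac C{\lambda^{d+1}}\iint_{B_\lambda}E+C\sup_{B_\lambda}\Big(\frac1\lambda\Big(\frac h\lambda\Big)^K+\Big(\frac\lambda\ell\Big)^K\Big).
\end{equation}
\end{corollary}
\begin{proof}
Take a smooth kernel supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,K-1$. Let $\chi$ be its rescaling to $B_\lambda$, again with integral $1$. By \eqref{Rsmooth}, the averages $\iint\chi R$ and $\iint\chi\,\p f$ differ from the central values by at most $C\sup(\lambda/\ell)^K$. Apply \eqref{flux} to $(\chi,0)$ and to $(0,\p\chi)$, with $\Lambda=C\lambda^{-d-1}$.
\end{proof}

\subsection{The neck controls the wide part of the gap}
Let $d=2$, and write $y=x-X_*(t)$. Given $t_0$, $L$ and $\mu$, put $\tau_0=T-t_0$ and
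\[
D_j=\Big\{\frac{|y|}{\mu L}+\frac{(t-t_0)^2}{L^2}\le j\Big\},\qquad1\le j\le2 .
\]

\begin{theorem}[Morawetz estimate]\label{t:mor}
Given $K$ and $C_0$, there are $\mu\in(0,\frac14]$ and $C$ with the following property. Suppose that $\tau_0$ is sufficiently small, $0<L\le\tau_0/4$, and $\hh(t)\le\delta\le C_0L^2$ for $|t-t_0|\le2L$. Then
\begin{equation}\label{mor}
L^{-2}\iint_{D_1}E\le C\big(\epsilon(\delta)^2\delta+L^{K/6}\big).
\end{equation}
\end{theorem}

The point is that the right side involves the neck thickness $\delta$, whereas $h$ may be as large as $L^2$ on $D_1$.

\begin{proof}
\emph{Step 1. The neck.} By \eqref{gl}, $h\le C(\delta+y^2)\le CL^2$ within distance $L/5$ of $D_2$. Cover the neck $\mathcal N=D_2\cap\{|y|\le\sqrt\delta\}$ by $CL/\sqrt\delta$ balls of radius $c\sqrt\delta$. Cover $D_2$ by boundedly many balls of radius $cL$. Lemma \ref{l:energy} gives
\begin{equation}\label{neck}
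\iint_{\mathcal N}E\le CL\sqrt\delta\,\epsilon(\delta)^2\delta,\qquad\iint_{D_2}E\le CL^2 .
\end{equation}

\emph{Step 2. The multiplier identity.} Let $\Pi=P(q)-P(\bar q)-\bar\rho\tilde q-\frac12\bar\rho|v|^2$. Then
\[
2\Pi=\tilde\rho\tilde q-\bar\rho|v|^2+O(|\tilde\rho|^3),\qquad\nabla\Pi=\tilde\rho\nabla\tilde q-\tfrac12\bar\rho\nabla|v|^2+O(e/\tau).
\]
The gradient of \eqref{B} is $\bD v+\nabla^2\psi\,v+\frac12\nabla|v|^2+\nabla\tilde q=0$. It follows that
\begin{equation}\label{mom}
\tilde\rho\,\bD v+\rho\,(v\cdot\nabla)v=-\nabla\Pi+O(e/\tau).
\end{equation}

For a test function $\chi(t,x)$, define
\[
F=\big(\chi,\ \chi\,\p_xb_0+\chi_xs\big),\qquad w=F\cdot v+\tfrac12\chi_x\varphi .
\]
Direct calculation gives
\[
\nabla F=\chi_xI+O\big(|\chi|+h|\chi_{xx}|\big),\qquad\div F=2\chi_x,\qquad F\cdot\nn\big|_{z=b_1}=\chi_xh-\chi h_x .
\]
Also $|\bD F|\le C(|\bD\chi|+|\chi|+h|\p\chi_x|+h|\chi_x|/\tau)$, since $|\bD s|\le Ch/\tau$.

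Insert $w$ in \eqref{W}, use \eqref{mom} and \eqref{L}, and integrate $F\cdot\nabla\Pi$ by parts. The coefficient of $\chi_x$ is
\begin{align*}
\mathcal M&=\rho|v|^2+2\Pi+\tfrac14(\rho+\bar\rho)|v|^2-\tfrac12\tilde\rho\tilde q\\
&=\tfrac12\bar\rho|v|^2+\tfrac12\tilde\rho\tilde q+O(|\tilde\rho|e).
\end{align*}
By \eqref{small}, $ce\le\mathcal M\le Ce$. No bound on $v$ is needed here. We obtain
\begin{equation}\label{id}
\Big|\iiint\chi_x\mathcal M\Big|\le C\iint\Big(|\bD\chi|+\frac{|\chi|+h|\chi_x|}\tau+h|\p\chi_x|\Big)E+\mathcal B+\iiint|rw|,
\end{equation}
where $|\bD\chi|$ is maximized over $z$, and the upper wall contributes
\[
\mathcal B=\iint\big(|R||F||v|+|\Pi||F\cdot\nn|+|R\chi_xf|\big)\big|_{z=b_1}.
\]

\emph{Step 3. The choice of $\chi$.} Fix $1\le j<j'<j''\le2$. Let $\Theta(\varsigma)$ be $\exp(-\varsigma)$ times a smooth nonincreasing cut-off that equals $1$ on $[0,j]$ and $0$ on $[j',\infty)$. Then $0\le\Theta\le-\Theta'$, and $-\Theta'\ge c$ on $[0,j]$. Let $\beta$ be smooth and odd, with $\beta=0$ near $0$ and $\beta=1$ on $[1,\infty)$. Take
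\[
\chi=\beta\Big(\frac y{\sqrt\delta}\Big)\,\Theta\Big(\frac{|y|}{\mu L}+\frac{(t-t_0)^2}{L^2}\Big).
\]
We write $C'$ for constants that may depend on $\mu$ and on the cut-offs.

Outside $\mathcal N$ we have $\chi_x=\Theta'/(\mu L)\le0$ and $|\chi|\le\mu L|\chi_x|$. The horizontal part of $\bar u$ differs from $\dot X_*$ by at most $C(|y|+h)/\tau$. Therefore
\[
|\bD\chi|+\frac{|\chi|+h|\chi_x|}\tau\le C(\mu+L)|\chi_x|\qquad\text{outside }\mathcal N .
\]
We fix $\mu$ so that, for small $L$, these terms are absorbed by the left side of \eqref{id}.

On $\mathcal N$ the same terms, and $|\chi_x|$ itself, are at most $C'/\sqrt\delta$. On all of $D_{j'}$ we have
\[
h|\p\chi_x|+h\chi_x^2+|F|\le C',\qquad|F\cdot\nn|+|R|\le C'L .
\]
Since $h/\ell\le CL^{1/2}$, the bounds \eqref{psi} and \eqref{small} give $\int|rw|\,dz\le C'(E+L^K)$. Using \eqref{neck}, we conclude that
\begin{equation}\label{step3}
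\frac1L\iint_{D_j}E\le C'\Big(L\,\epsilon(\delta)^2\delta+\iint_{D_{j'}}(E+L^K)+\mathcal B\Big).
\end{equation}

\emph{Step 4. The upper wall.} On this wall $v$ is bounded, and its tangential and normal components are determined by $f_x$ and $R$. Together with \eqref{B}, this gives $|v|+|\tilde q|\le C(|R|+|\p f|)\le C$. Hence $|\Pi|\le C(|R|+|\p f|)$. Also $|R\chi_xf|\le E+h\chi_x^2R^2$ by \eqref{small}. Thus
\[
\mathcal B\le C'\iint_{D_{j'}}\big(E+L|R|+L|\p f|\big).
\]
Apply \eqref{point} at each point of $D_{j'}$, with $\lambda=L^{5/3}$. Here $h/\lambda\le CL^{1/3}$ and $\lambda/\ell\le CL^{1/6}$, and the balls lie in $D_{j''}$ when $L$ is small. Integration gives
\[
\mathcal B\le C'L^{-2/3}\Big(\iint_{D_{j''}}E+L^{2+K/6}\Big).
\]

\emph{Step 5. Iteration.} Let $I(j)=L^{-2}\iint_{D_j}E$. By \eqref{step3} and Step 4,
\[
I(j)\le C'\big(\epsilon(\delta)^2\delta+L^{K/6}+L^{1/3}I(j'')\big).
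\]
Apply this $K$ times, with equally spaced levels from $1$ to $2$. Since $I(2)\le C$ by \eqref{neck}, we obtain \eqref{mor}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}
In the H\"older cases we may assume that $\alpha\le1/2$, so that $\epsilon(\delta)\le C\delta^\alpha$ for small $\delta$.

\subsection{No splash occurs in any dimension when $\alpha>1/4$}
Let $\kappa=\min(2\alpha-\frac12,\frac1{24})$, and fix $K\ge2/\kappa$. For $t$ near $T$, put
\[
\delta=\hh(t)\le C\tau^2,\qquad\lambda=\delta^\kappa\min(\ell,\sqrt\delta)\ge c\,\delta^{3/4+\kappa}.
\]
By \eqref{gl}, $h\le C\delta$ on the ball $B_{3\lambda}$ centered at $(t,X_*(t))$. On this ball, $h/\lambda+\lambda/\ell\le C\delta^\kappa$. Hence \eqref{energy} and \eqref{point} give
\[
|R(t,X_*(t))|\le C\delta\Big(1+\frac{\delta^{2\alpha}}\lambda+\frac{\delta^2}{\lambda^3}\Big).
\]
By the choice of $\kappa$,
\begin{align*}
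\delta^{2\alpha}/\lambda&\le\delta^{1/2}\big(\tau^{-3/2}+\delta^{-1/2}\big)\le C\tau^{-1/2},\\
\delta^2/\lambda^3&\le\delta^{15/8}\big(\tau^{-9/2}+\delta^{-3/2}\big)\le C\tau^{-3/4}.
\end{align*}
Now \eqref{ode} gives $\dot\hh\ge-C\tau^{-3/4}\hh$. Since $\tau^{-3/4}$ is integrable, $\hh(T)>0$. This contradiction proves case (iii).

\subsection{A planar contact must be of infinite order}
\begin{theorem}\label{t:flat}
If $d=2$, then for any modulus $\omega$, all derivatives of $\hh$ vanish at $T$.
\end{theorem}
\begin{proof}
Suppose instead that $\hh\sim c\tau^m$ for an integer $m$; by \eqref{cone}, $m\ge2$. Let $\hat h(t,y)=h(t,X_*(t)+y)$. The Taylor series of $\hat h$ at $(T,0)$ begins with a nonzero homogeneous polynomial $Q(\tau,y)$ of degree $n$, where $2\le n\le m$. Moreover, $Q\ge0$ for $\tau\ge0$.

Fix $K>6m$, and apply Theorem \ref{t:mor} with $L=\tau_0/4$ and $\delta=C\tau_0^m$. In the variables $((t-t_0)/\tau_0,\,y/\tau_0)$, the set $D_1$ is a fixed neighborhood $D^*$ of the origin. Let $\chi^*$ be a fixed test function supported in $D^*$, and let $\chi$ be the corresponding function of $(t,x)$. Use \eqref{flux} with $\Lambda=C/\tau_0$ and $\lambda=c\tau_0^{3/2}$. Since $\epsilon(\delta)\to0$,
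\begin{equation}\label{star}
\iint\chi R=o(\tau_0^{m+1})\qquad\text{as }\tau_0\to0 .
\end{equation}

\emph{Step 1. The polynomial $Q$ does not depend on $\tau$.} Let $V=U-\dot X_*$. Then $V=0$ at $y=0$, and $V_y\le C_1$ by \eqref{rate}. On $D_1$ we have $h\le C\tau_0^n$, $|\p h|\le C\tau_0^{n-1}$ and $\bar\rho=\rho_*+O(\tau_0)$. Thus \eqref{Rform} becomes
\[
R/\rho_*=\hat h_t+(\hat hV)_y+O(\tau_0^{n-1/2}),\qquad\hat h_t=-Q_\tau+O(\tau_0^n).
\]
Choose $\chi\ge0$ with $y\chi_y\le0$. Then $(V-C_1y)\chi_y\ge0$, and \eqref{star} gives
\begin{equation}\label{star2}
\iint\hat h\,|V-C_1y|\,|\chi_y|=-\iint\chi\,Q_\tau+O(\tau_0^{n+3/2})+o(\tau_0^{m+1}).
\end{equation}
By homogeneity, $\iint\chi Q_\tau$ is a constant times $\tau_0^{n+1}$. By \eqref{star2}, this constant is not positive.

Let $c_ky^k\tau^{n-k}$ be the nonzero term of $Q$ with the smallest $k$. Since $Q\ge0$, $k$ is even and $c_k>0$. If $k<n$, then $Q_\tau>0$ for small $y/\tau\ne0$. A test function $\chi^*$ with small support then gives a contradiction. Hence $Q=c_ny^n$, and $m\ge n+1$.

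\emph{Step 2. The flow on the lower wall does not break.} The right side of \eqref{star2} is now $O(\tau_0^{n+3/2})$. There is a rectangle with sides comparable to $\tau_0$ on which $|y|\ge c\tau_0$, $\hat h\ge c\tau_0^n$ and $|\chi_y|\ge c/\tau_0$. At some point $(t,y)$ of this rectangle, therefore, $|V|\le C\tau_0^{1/2}$. Let $a$ be the label of that point. By \eqref{HJ} and \eqref{bilip},
\begin{equation}\label{label}
|a-a_*|\le C\tau_0^{1/2},\qquad|X(t,a)-X(t,a_*)|\ge c\tau_0 .
\end{equation}

We have $X_a>0$ for $t<T$, so $X_a(T,\cdot)\ge0$. Suppose that $X_a(T,a_*)=0$. Then $X_{aa}(T,a_*)=0$ as well, and $X_a(t,\cdot)=O(\tau_0)$ between $a$ and $a_*$. This gives $|X(t,a)-X(t,a_*)|\le C\tau_0^{3/2}$, contrary to \eqref{label}. Thus $X_a(T,a_*)>0$.

By the inverse function theorem, $\Phi_x=\Xi\circ X^{-1}$ is smooth up to $t=T$ near $(T,0)$. Hence so is $U$, and by Lemma \ref{l:psi} so is $R$.

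\emph{Step 3. The contradiction.} Since $U_x$ is now bounded, \eqref{Rform} gives
\[
R(t,X_*(t))=\bar\rho\,\dot\hh+O(\tau^{m-1/2})\sim-c\tau^{m-1}.
\]
The Taylor series of $R$ in $(\tau,y)$ therefore begins with a nonzero homogeneous polynomial of degree at most $m-1$. Choose $\chi^*\ge0$ supported in a part of $D^*$ where this polynomial has a strict sign. Then $|\iint\chi R|\ge c\tau_0^{m+1}$, which contradicts \eqref{star}.
\end{proof}

In case (ii), the walls and the Hamiltonian $\mathcal H$ are analytic up to $t=T$. Hamilton's equations then show that $X_*$ is analytic on $[t_1,T]$, and hence so is $\hh$. By Theorem \ref{t:flat}, $\hh\equiv0$, which is false. This proves case (ii).

\subsection{A planar contact of infinite order cannot occur when $\alpha>0$}
By Theorem \ref{t:flat}, the extension of $\hh$ by zero to $t>T$ is smooth. Define
\[
\delta(t)=\max_{t\le t'\le T}\hh(t')>0 .
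\]
Fix integers $J\ge\max(2,\frac1{2\alpha})$ and $K\ge12J$. For $t_0$ near $T$, write $\delta=\delta(t_0)$ and $L=\delta^{1/J}$. Since $\hh$ vanishes to infinite order at $T$, we have $L\le\tau_0^2$.

The Landau--Kolmogorov inequality on $[t_0,\infty)$ reads
\[
\|\hh^{(j)}\|_\infty\le C\|\hh\|_\infty^{1-j/J}\|\hh^{(J)}\|_\infty^{j/J}\qquad(0\le j\le J).
\]
Thus $|\hh^{(j)}(t_0)|\le C\delta L^{-j}$. By Taylor's formula, $\hh\le C\delta\le CL^2$ for $|t-t_0|\le2L$. Theorem \ref{t:mor} now gives
\[
L^{-2}\iint_{D_1}E\le C\delta^{1+2\alpha}.
\]

Apply \eqref{point} on a ball of radius $\lambda=cL$, centered at $(t_0,X_*(t_0))$ and contained in $D_1$. On this ball, $h/\lambda\le CL$ and $\lambda/\ell\le CL^{1/4}$. Hence
\[
|R(t_0,X_*(t_0))|\le C\delta^{1+2\alpha-1/J}+CL^{K/4}\le C\delta(t_0).
\]
By \eqref{ode}, $\dot\hh(t)\ge-C\tau^{-1/2}\delta(t)$ for all $t$ near $T$. Integrate this from $t'$ to $T$, where $t'\ge t$. Since $\hh(T)=0$ and $\delta$ is nonincreasing, we find $\hh(t')\le C\tau^{1/2}\delta(t)$. Taking the maximum over $t'$ gives
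\[
0<\delta(t)\le C\tau^{1/2}\delta(t),
\]
which is impossible for small $\tau$. This proves case (i).

In each case $Z(T,\cdot)$ is thus an injective immersion of a compact manifold, hence an embedding. The proof of Theorem \ref{main} is complete. \qed

\end{document}
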